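\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zl}{\mathbb{Z}_{(3)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Proper linked systems of symmetric group divisible designs of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linked systems of symmetric group divisible designs of type II are constructed in which neither the designs nor their partial complements are symmetric designs. This solves a problem of Kharaghani and Suda. Such systems exist with any number $f$ of fibers, and infinitely many of them, with $m=5$ groups, attain the Krein bound $f\le m$. Furthermore, the bound is improved to $f\le\min\{m,n\}$, where $n$ is the group size, unless the parameters satisfy a congruence modulo $n$.
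\end{abstract}

\section{Introduction}

This paper takes up the problem at the end of \cite{KS}. There Kharaghani and Suda defined linked systems of symmetric group divisible designs of type II and showed that they are equivalent to certain association schemes with $5$ classes. From a Krein condition they deduced that the number $f$ of fibers is at most the number $m$ of groups. Their examples come from affine resolvable designs and from mutually unbiased Bush-type Hadamard matrices \cite{KSS}, and all of them consist of symmetric designs. Call a system \emph{proper} if neither its designs nor their partial complements are symmetric designs. It is asked in \cite{KS} whether a proper system exists. We know of no earlier example. The related constructions in \cite{JLS,Ko} concern linked symmetric designs, and those in \cite{MR,R} concern relative difference sets.

The purpose of this paper is to show that proper systems exist, and that the bound $f\le m$ cannot be lowered for them in general. Our main result, Theorem~\ref{thm:main}, gives proper systems with $f=m=5$ and parameters
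\begin{equation}\label{eq:par}
(v,k,m,n,\lambda_1,\lambda_2)=\bigl(5q^2,\ 2q(q+\eta),\ 5,\ q^2,\ q^2+2\eta q,\ \tfrac34(q+\eta)^2\bigr)
\end{equation}
for both $\eta=1$ and $\eta=-1$ and for infinitely many powers $q$ of $9$. We also construct proper systems for every $f\ge3$, realize two of the open parameter sets in \cite[Table~2]{KS}, and prove a second upper bound on $f$. We have not been able to decide whether a proper system with $f=m$ exists for any $m>5$.

The starting point of the main construction is a device behind the Hadamard difference sets of Turyn \cite{T} and Chen \cite{C}; see also \cite{WX,MX}. Those constructions concern a single design. The difficulty here is to choose the blocks between all five fibers compatibly, and for this we use quantum Latin squares and an exact rounding argument.

We write $I_n$ and $J_n$ for the identity and all-ones matrices, dropping the subscript where possible, and we put $K=I_m\otimes J_n$ and $\omega=e^{2\pi i/3}$.

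The paper is organized as follows. Section~2 collects preliminaries, and Section~3 contains the upper bound. In Section~4 we construct proper systems with any number of fibers. Section~5 reduces the case $m=5$ to a problem on Fourier transforms. The rounding argument is given in Section~6, and the main theorem is proved in Section~7.

\section{Preliminaries}

\subsection{Linked systems of type II}
Let $v=mn$ and $f\ge3$. A \emph{linked system of type II} consists of $v\times v$ $(0,1)$-matrices $A_{i,j}=A_{j,i}^\top$ ($1\le i,j\le f$, $i\ne j$) such that $A_{i,j}+K$ is a $(0,1)$-matrix and, for distinct $i,j,l$,
\begin{align*}
A_{i,j}A_{j,i}&=kI+\lambda_1(K-I)+\lambda_2(J-K),\\
A_{i,j}A_{j,l}&=\sigma A_{i,l}+\tau(J-K-A_{i,l})+\rho K .
\end{align*}
Put $d=k/(m-1)$ and $\theta=\sigma-\tau$. Following \cite[Lemma~4.2]{KS}, we assume throughout that $\lambda_1<k<(m-1)n$, that $A_{i,j}K=KA_{i,j}=d(J-K)$, and that $\theta^2=k-\lambda_1$. The \emph{partial complement} of $A_{i,j}$ is $J-K-A_{i,j}$. A design is symmetric when $\lambda_1=\lambda_2$.

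\begin{lemma}\label{lem:P}
Let $P_{i,j}$ $(1\le i,j\le f)$ be real $v\times v$ matrices such that, for all $i,j,l$,
\begin{equation}\label{eq:P}
P_{i,i}=I-\tfrac1nK,\qquad P_{j,i}=P_{i,j}^\top,\qquad P_{i,j}P_{j,l}=P_{i,l}.
\end{equation}
Let $\theta\neq0$, and suppose that $A_{i,j}=\frac dn(J-K)+\theta P_{i,j}$ is a $(0,1)$-matrix with zero diagonal blocks whenever $i\ne j$. Then the $A_{i,j}$ form a linked system of type II with
\[
\lambda_2=\frac{(m-2)d^2}{n},\quad \lambda_1=\lambda_2+\frac{d^2-\theta^2}{n},\quad
\tau=\lambda_2-\frac{\theta d}{n},\quad\sigma=\tau+\theta,\quad \rho=\frac{(m-1)d^2}{n}.
\]
It is proper if and only if $|\theta|\notin\{d,n-d\}$. Every linked system of type II has this form.
\end{lemma}
\begin{proof}
By \eqref{eq:P}, $P_{i,j}$ is annihilated by $J$ and $K$ on both sides. Hence
$A_{i,j}A_{j,l}=\frac{d^2}{n}((m-2)J+K)+\theta^2P_{i,l}$ for $j\notin\{i,l\}$, which gives the parameters. Taking partial complements replaces $(d,\theta)$ by $(n-d,-\theta)$. For the converse, put $P_{i,j}=\theta^{-1}A_{i,j}(I-\frac1nK)$ for $i\ne j$.
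\end{proof}

\subsection{Character sums}
Let $q=9^t$, and let $\kappa$ be a primitive element of $\F_q$, with discrete logarithm $\ind$. Let $\chi(x)=\omega^{\Tr x}$, and let $\psi$ be the quadratic character. Then $\psi(-1)=1$, and the Gauss sum $\Gamma=\sum_x\psi(x)\chi(x)$ equals $\pm\sqrt q$ \cite[Theorem~5.15]{LN}. The following is a standard consequence of Weil's bound; see \cite[Theorem~5.41 and Exercise~5.66]{LN}.

\begin{lemma}\label{lem:weil}
Fix $M$ and $N$. If $q\equiv1\pmod M$ is sufficiently large, then for any distinct $b_1,\ldots,b_N\in\F_q$ there is an $x\in\F_q$ such that the $x+b_i$ are non-zero and have prescribed indices modulo $M$.
\end{lemma}

\section{An upper bound}

The next result is in the spirit of Neumann's theorem on equiangular lines \cite{LS}.

\begin{theorem}\label{thm:bound}
If $n$ does not divide $d+\theta$, then $(f-1)(m-1)\le m(n-1)$. In particular $f\le\min\{m,n\}$.
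\end{theorem}
\begin{proof}
By Lemma~\ref{lem:P}, the block matrix $G=n\theta(P_{i,j})_{i,j=1}^f$ is integral and has rank $m(n-1)$. Keeping one point from each group of each fiber gives a principal submatrix
\[
G'\equiv-\theta I_{fm}-d(J_f-I_f)\otimes(J_m-I_m)\pmod n .
\]
Let $N_r$ be $I_{r-1}$ with a row of $-1$'s appended. Since $(J_r-I_r)N_r=-N_r$, the matrix $G'(N_f\otimes N_m)$ has a square submatrix of order $(f-1)(m-1)$ congruent to $-(d+\theta)I$ modulo $n$. After division by $g=\gcd(n,d+\theta)$, this submatrix is invertible modulo $n/g>1$. So it is non-singular, and the first inequality follows. It gives $f\le n$ when $n<m$, and $f\le m$ is \cite[Corollary~5.2]{KS}.
\end{proof}

For example, the entries of \cite[Table~2]{KS} with $n=4$ and $m=13,49,109$ all have $f\le4$.

\section{Construction of proper systems with many fibers}

We insert a linked system of symmetric designs into the construction from affine resolvable designs and Latin squares in \cite[Section~7.2]{KS}. Let $g=4^t$ with $t\ge2$, let $3\le f\le g/2+1$, and put $k_0=(g-\sqrt g)/2$. The Cameron--Seidel systems \cite{CS} (see also \cite{Ko}) provide $g\times g$ $(0,1)$-matrices $B_{i,j}=\frac{k_0}gJ+\theta_0Q_{i,j}$ ($i\neq j$). Here $|\theta_0|=\sqrt g/2$, $Q_{i,i}=I-\frac1gJ$, $Q_{j,i}=Q_{i,j}^\top$ and $Q_{i,j}Q_{j,l}=Q_{i,l}$.

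\begin{theorem}\label{thm:many}
Let $h\ge2$, $n=g^h$ and $m=1+(n-1)/(g-1)$. If there are $f-1$ mutually orthogonal Latin squares of order $m$, then there is a proper linked system of type II with $f$ fibers and $d=nk_0/g$. In particular, proper systems exist for every $f\ge3$.
\end{theorem}
\begin{proof}
The Latin squares give a resolvable transversal design. Deleting one parallel class leaves a set of injections $\pi\colon\{1,\ldots,f\}\to\{1,\ldots,m\}$ such that, for $i\ne j$ and $a\ne b$, exactly one $\pi$ has $\pi(i)=a$ and $\pi(j)=b$. For each $(i,a)$, match the $m-1$ maps with $\pi(i)=a$ to the $m-1$ parallel classes of hyperplanes of $\F_g^h$. Let $X_{i,\pi}$ be the $n\times g$ incidence matrix of the class matched to $\pi$. If $\pi\neq\pi'$ and $\pi(i)=\pi'(i)=a$, then
\[
X_{i,\pi}^\top X_{i,\pi}=\tfrac ngI,\qquad X_{i,\pi}^\top X_{i,\pi'}=\tfrac n{g^2}J,\qquad
\sum_{\pi(i)=a}X_{i,\pi}Q_{i,i}X_{i,\pi}^\top=\tfrac ng\bigl(I-\tfrac1nJ\bigr).
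\]
Let the $(a,b)$-block of $P_{i,j}$ be $\frac gn\sum X_{i,\pi}Q_{i,j}X_{j,\pi}^\top$, summed over the $\pi$ with $\pi(i)=a$ and $\pi(j)=b$. The identities above give \eqref{eq:P}. With $\theta=n\theta_0/g$, the matrix $A_{i,j}$ of Lemma~\ref{lem:P} has zero diagonal blocks, and its other blocks are the $(0,1)$-matrices $X_{i,\pi}B_{i,j}X_{j,\pi}^\top$. The system is proper because $|\theta|<d<n-d$. Finally, the Latin squares exist for all large $m$ by \cite{CES}.
\end{proof}

\section{Quantum Latin squares of order five}

The elements of $\Z_5^2$ are called \emph{cells}. There are $200$ unordered pairs of cells in different rows and different columns. Order each pair once, and call the resulting set $E$ of ordered pairs the set of \emph{edges}. For $s\in\{1,2,3,4\}$, let $E_s$ consist of the $50$ edges of slope $s$. Operations on vectors in $\mathbb C^E$ are coordinatewise, and $\one$ is the all-ones vector.

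A \emph{quantum Latin square} \cite{MV} is an array of vectors $\phi_c\in\mathbb C^5$, indexed by the cells, whose rows and columns are orthonormal bases. Let $\Omega\subset\mathbb C^E$ be the set of vectors $(2\langle\phi_c,\phi_{c'}\rangle)_{(c,c')\in E}$ arising in this way. It is closed under conjugation, and each of its elements has squared norm $200$.

For scalars $\phi_c$ of modulus one, let $\Phi_s(\phi)$ have entry $2\phi_c\overline{\phi_{c'}}$ at $(c,c')\in E_s$, and $0$ elsewhere. These vectors form a subset $\Omega_s$ of $\Omega$: put $\phi_{(i,a)}$ times the $(a-si)$-th standard basis vector in the cell $(i,a)$.

For $F\colon\F_q^2\to\mathbb C^E$ put
\[
\widehat F(X,Y)=\frac1q\sum_{X',Y'}F(X',Y')\chi(XY'-X'Y).
\]

\begin{proposition}\label{prop:fourier}
Let $\eta=\pm1$. Suppose that $F(0)=\eta\one$, that $F(p)\in\Omega$ for all $p\ne0$, and that $\widehat F$ takes values in $\{\pm1\}^E$. Then there is a proper linked system of type II with $f=5$, $\theta=q$ and parameters \eqref{eq:par}.
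\end{proposition}
\begin{proof}
Let $n=q^2$. For $p\neq0$, let $(\phi_c(p))$ be a square giving $F(p)$, and let $\chi_p$ be the character of $\F_q^2$ attached to $p$ in the definition of $\widehat F$. For cells $c,c'$, let $P_{c,c'}$ be the $n\times n$ matrix with $(x,x')$-entry
\[
\frac1n\sum_{p\ne0}\langle\phi_c(p),\phi_{c'}(p)\rangle\chi_p(x-x').
\]
Let $P_{i,j}$ have $(a,b)$-block $P_{(i,a),(j,b)}$. Then $P_{c,c}=I-\frac1nJ$, and $P_{c,c'}=0$ for distinct cells in a common row or column. Since each row is an orthonormal basis, $P_{i,j}P_{j,l}=P_{i,l}$. For an edge $e=(c,c')$, the matrix $\frac{q+\eta}{2q}J+qP_{c,c'}$ has entries $(1+\widehat F_e(x-x'))/2\in\{0,1\}$. In particular $P_{c,c'}$ is real and $P_{c',c}=P_{c,c'}^\top$. Now apply Lemma~\ref{lem:P} with $d=q(q+\eta)/2$ and $\theta=q$.
\end{proof}

The same proof applies to any $f\ge3$ of the five rows, if the hypothesis on $\widehat F$ holds for the edges within these rows.

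\begin{example}
We use the extended ternary Golay code; a related scheme on $243$ points appears in \cite{MMW}. The words ending in $00$ form a $[10,4]$ code $C$ whose coordinates are the points of an elliptic quadric in $PG(3,3)$. The words ending in $10$ give a coset of $C$ in which all weights are $5$ or $8$.

The space $PG(3,3)$ is a disjoint union of four elliptic quadrics \cite{E}. So the non-zero characters of $\F_9^2\cong\F_3^4$ split into four sets $S_1,\ldots,S_4$ of size $20$, and on each $S_s$ a word of the coset defines an odd function $g\colon S_s\to\F_3$. For $p\in S_s$ put $F(p)=\Phi_s(\phi)$ with $\phi_{(i,a)}=\omega^{ig(p)}$ ($0\le i\le4$), and put $F(0)=-\one$. On the edges within the rows $0,1,2$, the values of $\widehat F$ are $\frac19(-1+2(20-3w))$ with $w\in\{5,8\}$, that is, $\pm1$.

Thus there is a system with $f=3$, parameters $(405,144,5,81,63,48)$ and $(\sigma,\tau,\rho)=(53,44,64)$. Its partial complement has parameters $(405,180,5,81,99,75)$ and $(\sigma,\tau,\rho)=(71,80,100)$. Both appear in \cite[Table~2]{KS}.
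\end{example}

\section{A rounding theorem}

In Section~7 the functions $F(xY,Y)$ and $\widehat F(xY,Y)$ will depend mostly on the cyclotomic class of $Y$ and on a bounded number of linear forms in $x$. The Fourier transform then carries the term $\chi(\xi x)$ from the class of $Y$ to the class of $\xi/Y$, and Lemma~\ref{lem:weil} lets us choose the class of $\xi$. In this section we work in a model of this situation, in which the classes are replaced by intervals.

\subsection{States and moves}
Let $R=\Z[\omega,\frac13]$, and let $\Zl$ be the ring of rationals with denominator prime to $3$. An \emph{interval} is a half-open interval with endpoints in $\Zl$ that lies in one of $[0,\frac12)$, $[\frac12,1)$, $[1,\frac32)$, $[\frac32,2)$. Intervals that differ by a translation by $1$ are \emph{partners}. All subsets of $[0,2)$ below are finite unions of intervals, and $|X|$ is the measure of $X$. Finitely many such sets can be cut into \emph{units} of a common length $1/N$, with $3\nmid N$ and $N$ as large as we wish.

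A \emph{state} is a pair of step functions
\[
F\colon[0,1)\to(2R)^E,\qquad W\colon[0,2)\to(1+2\Z[\tfrac13])^E,\qquad\text{with}\quad \textstyle\int W=2\re\int F .
\]
Its \emph{defect} is $D=2\int|F|^2-\int W^2\in\mathbb Q^E$. It is \emph{perfect} if $F$ takes values in $\Omega$ and $W$ in $\{\pm1\}^E$. An \emph{array} is a family of states $(F_z,W_z)$ indexed by a finite $\F_3$-space $Z$. A single state is an array with $Z=0$.

A \emph{wave} consists of a \emph{frequency} $\xi\in Z^*$, a \emph{source} interval $I\subset[0,1)$, a \emph{target} interval $I+b\subset[0,2)$, and a step function $a\colon I\to(2R)^E$. Adding the wave means adding
\[
a(y)\omega^{\xi(z)}\ \text{ to }F_z(y),\qquad 2\re\bigl(a(y)\omega^{\xi(z)}\bigr)\ \text{ to }W_z(y+b)\qquad(y\in I,\ z\in Z).
\]
A \emph{move} replaces $Z$ by $Z\oplus Z'$, copying the states, and then adds a set of waves subject to three conditions:
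\begin{enumerate}
\item the frequencies are distinct;
\item no frequency vanishes on $Z'$;
\item waves with opposite frequencies have the same source and partner targets.
\end{enumerate}
A succession of moves is a move. By orthogonality of characters, a move preserves the averages over the array of $\int W$ and of $D$.

Let $\delta_{z_0}$ be the indicator function of $z_0\in Z$. A move defined for the single state at $z_0$ can be made inside the array without changing the other states: multiply each wave by $\delta_{z_0}(z)=|Z|^{-1}\sum_{\xi\in Z^*}\omega^{\xi(z-z_0)}$. So states can be treated one at a time.

More generally, let $\Pi\subset Z$ be an affine subspace of dimension $j$ containing $z_0$. Then $\delta_{z_0}(z)=3^{-j}1_\Pi(z)\sum_\pi\omega^{\pi(z-z_0)}$, where $\pi$ runs over the linear forms on $\Pi-z_0$, and the summands have disjoint sets of frequencies. So if $\zeta$ is a non-zero linear form in new coordinates, the following is a move, which we call a \emph{tile}. Add $a\omega^\zeta$ to $F_{z_0}$ on $I$, and for each $\pi$ add
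\begin{equation}\label{eq:tile}
2\re\bigl(3^{-j}a\,\omega^{\zeta+\pi(z-z_0)}\bigr)
\end{equation}
to $W_z$, for all $z\in\Pi$, on a target $I_\pi$ of our choice. The targets need not be distinct.

Suppose that $F_{z_0}=0$ on $I$. To \emph{fill} $I$, choose a slope $s$ and signs $\phi_c=\pm1$, and introduce a new coordinate $\zeta_c$ for each cell. For each $e=(c,c')\in E_s$ apply a tile with $\zeta=\zeta_c-\zeta_{c'}$, where $a$ has the single non-zero entry $a_e=2\phi_c\phi_{c'}$. Each edge may use its own subspace $\Pi$ and its own targets. Afterwards $F$ takes values in $\Omega_s$ on $I$ over $z_0$. On each target, $W_e$ changes by
\[
\phi_c\phi_{c'}\cdot4\cdot3^{-j}\qquad\text{or}\qquad-\phi_c\phi_{c'}\cdot2\cdot3^{-j},
\]
depending on the point of the array. We call such a change a \emph{step} of \emph{level} $j$ and \emph{sign} $\phi_c\phi_{c'}$.

Let $O_j$ be the set of odd multiples of $3^{-j}$. For each element of $O_j\setminus O_{j-1}$ there is one sign for which a step of level $j$ takes it to one of its two neighbors in $O_{j-1}$. In particular, a step of level $1$ and sign $\pm$ takes $\mp\frac13$ to $1$ or $-1$.

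\subsection{Rounding a single state}

\begin{lemma}\label{lem:round}
Suppose that a state has defect $0$ and that all its entries have modulus at most $10^{-7}$. Then some move turns it into an array of perfect states.
\end{lemma}
\begin{proof}
Put $\Omega'=\Omega_1\cup\cdots\cup\Omega_4$. Call $y\in[0,1)$ \emph{free} if $F(y)=0$, \emph{filled} if $F(y)\in\Omega'$, and \emph{raw} otherwise.

Let $e=(c,c')\in E_s$. The average of $\Phi_s(\phi)$ over all $\phi$ with values in $\{1,\omega,\omega^2\}$ and $\phi_c\overline{\phi_{c'}}=\omega^i$ has entry $2\omega^i$ at $e$ and $0$ elsewhere. Every $x\in R$ is a non-negative $\Z[\frac13]$-combination of $1,\omega,\omega^2$ with coefficient sum at most $2|x|$. Hence each non-zero value $x$ of $F$ is the mean of a function $G_x\colon Z_x\to\Omega'\cup\{0\}$ on an $\F_3$-space, with values in $(2R)^E$, that is non-zero on a proportion at most $2\cdot10^{-5}$ of $Z_x$.

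To \emph{resolve} an interval on which $F=x$, add the non-constant Fourier terms of $G_x$ as waves with this source. We use pairwise disjoint targets, with partners for opposite frequencies. Then $F$ becomes $G_x$ on the interval, and the entries of $W$ change by less than $10^{-4}$.

Fix $L\ge2$ such that these changes and the initial entries of $W$ lie in $3^{-L}\Z$, and such that Lemma~\ref{lem:weil} holds in $\F_{9^L}$ for $M=2$ and $N\le24$. Let $\epsilon>0$ be sufficiently small. The constants in $O(\cdot)$ depend only on the initial state.

In the first two parts of the proof we use \emph{averaged} moves. Consider a move from a single state, with new space $Z'$ and constant coefficients. Suppose that its sources and targets have a common length in $|Z'|\Zl$, that any two sources or any two targets are equal or disjoint, and that the state is constant on each of them. Cut each into $|Z'|$ equal parts, labeled in the same order by $h\in Z'$, and multiply the coefficient of frequency $\xi$ by $\omega^{\xi(h)}$ on part $h$. On part $h$, the new state at $z$ is what the original move gives at $z+h$. So $F$ and $W$ have the same distribution of values in all the resulting states. Each of these states therefore has the same $D$ and the same $\int W$ as before the move. The condition on the length is harmless, since any set can be covered by disjoint intervals of such a length up to arbitrarily small measure.

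\smallskip\noindent\emph{Part 1: resolving most raw points.}
As long as we only resolve intervals by averaged moves, $\sum_e\int|F_e|^2\le0.004$ and $D=0$. So the set where some $|W_e|$ exceeds $\frac14$ has measure at most $0.128$. Suppose that the raw set has measure greater than $\epsilon$. Then we can resolve a part of it whose measure is bounded below in terms of $\epsilon$ and the $|Z_x|$, using disjoint targets on which all $|W_e|\le\frac14$. Repeat this in each resulting state. After finitely many rounds, every state has raw set of measure at most $\epsilon$, and all entries of $W$ lie in $O_L\cap[-\frac13,\frac13]$.

\smallskip\noindent\emph{Part 2: bringing most entries to $\pm\frac13$.}
While $D=0$ and all $|W_e|\le\frac13$, we have $\sum_e\int|F_e|^2\le200/9$. So the filled set has measure at most $\frac19$.

Steps of level $L$ can be made with arbitrary signs on the edges of $E_s$, as follows. Introduce new coordinates $\zeta_c\in\F_3$ and $x\in\F_{9^L}$, and choose distinct $b_c\in\F_{9^L}$. On a free interval put $F=\Phi_s(\phi)$ with $\phi_c=\omega^{\zeta_c}\chi(b_cx^2)$. Completing the square, with $\Gamma=\pm3^L$, gives
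\[
\chi(bx^2)=9^{-L}\,\Gamma\psi(b)\sum_{\xi\in\F_{9^L}}\chi(\xi x-\xi^2/b)\qquad(b\neq0).
\]
So each coordinate $(c,c')\in E_s$ is a sum of $9^L$ waves. Each of them makes, on its target, a step of level $L$ and sign $3^{-L}\Gamma\psi(b_c-b_{c'})$. By Lemma~\ref{lem:weil} these signs can be prescribed.

Each element of $O_L\cap(-\frac13,\frac13)$ admits a sign for which a step of level $L$ stays in $[-\frac13,\frac13]$. Suppose that for some $s$ and every $e\in E_s$ the set $\{|W_e|<\frac13\}$ has measure greater than $\epsilon$. For each $e\in E_s$, one sign is admissible on at least half of this set. So averaged moves of the kind just described increase the filled measure by at least $9^{-L}\epsilon/4$, and keep all $|W_e|\le\frac13$. This can happen only finitely often.

At the end, each $E_s$ contains an edge $e$ with $\int(\frac19-W_e^2)\le\epsilon$. For $e,e'\in E_s$ we have $|F_e|=|F_{e'}|$ outside the raw set, and $D=0$. Hence $\int(\frac19-W_{e}^2)=O(\epsilon)$ for all $e\in E$.

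From now on we treat one of the resulting states, say $S$. It has $D=0$, $|\int W_e|\le2\cdot10^{-7}$, and free measure at least $\frac89-\epsilon$. For each $e$, we have $|W_e|=\frac13$ outside a set of measure $O(\epsilon)$. So each of the sets $\{W_e=\pm\frac13\}$ has measure within $10^{-6}+O(\epsilon)$ of $1$.

\smallskip\noindent\emph{Part 3: removing the remaining entries.}
Resolve the remaining raw set, without averaging, using disjoint targets of total measure $O(\epsilon)$. For each edge $e$ and each sign, choose a \emph{reserve} $B_e^\pm$ of measure $\frac34$, disjoint from these targets, on which $W_e=\mp\frac13$. Parts 3 and 4 will not change $W_e$ on $B_e^\pm$. They consist of $O(1)$ stages, each of which changes each state on a set of measure $O(\epsilon)+O(1/N)$, where $1/N$ is the length of a unit. We always take $1/N\le\epsilon$. So free units, and unreserved units with $W_e=\pm\frac13$, are always available.

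Suppose that we want to make $3^j$ steps of level $j$ and of one sign, in one coordinate $e$ of a single state. We adjoin $j$ new coordinates and fill a free unit at one point, using the whole new space as $\Pi$ for $e$. For each of the other $49$ edges $e'$ of the same slope, we let $\Pi$ be a line and use three unused, unreserved units on which the step turns $W_{e'}=\pm\frac13$ into $1$ or $-1$.

No point is raw now, so $\int W_e=2\re\int F_e\in\Zl$, and this remains true. For $j=L,L-1,\ldots,2$, for each edge $e$ and for each state in turn, we bring $W_e$ from $O_j\cap[-1,1]$ into $O_{j-1}\cap[-1,1]$. Let $n_\pm$ be the number of units on which $W_e\notin O_{j-1}$ and a step of sign $\pm$ is needed. On these units $3^jW_e\equiv\pm2\pmod3$, and elsewhere $3^jW_e\equiv0$. Hence $n_+\equiv n_-\pmod3$. Choose $h\in\{0,1,2\}$ and $0\le h_\pm<3^j$ such that
\[
n_\pm+h+3h_\pm\equiv0\pmod{3^j}.
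\]
In addition to the needed steps, make one step of each sign on $h$ unreserved units with $W_e=\frac13$. Also make three steps of sign $\pm$ on $h_\pm$ unreserved units with $W_e=\mp\frac13$. As $j\ge2$, these units end in $O_{j-1}\cap[-1,1]$. The steps of each sign now fall into batches of $3^j$, and we make them as described above. At the end all entries of $W$ lie in $\{\pm\frac13,\pm1\}$.

\smallskip\noindent\emph{Part 4: a congruence.}
Let $\mu_e^\pm$ be the measure of $\{W_e=\mp\frac13\}$. Since $\int W_e\in\Zl$, we have $\mu_e^+\equiv\mu_e^-\pmod{3\Zl}$. We make both of them divisible by $3$, for each edge and each state in turn.

Adjoin a coordinate $z\in\F_9$ and fix $\beta\in\F_9\setminus\F_3$. For each $z_0\in\F_9$, take nine unused, unreserved units $I_\pi$ ($\pi\in\F_9$) with $W_e=\frac13$. Fill two free units at $z_0$, with opposite signs on $e$ and with $\Pi=\F_9$, treating the other edges as in Part 3. Assign the targets so that, by \eqref{eq:tile}, the value of $W_e$ on $I_\pi$ becomes
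\[
\tfrac13+\tfrac23\bigl[\zeta+\Tr(\pi(z-z_0))=0\bigr]-\tfrac23\bigl[\zeta'+\Tr(\beta\pi(z-z_0))=0\bigr].
\]
Here a bracket is $1$ if its condition holds and $0$ otherwise. This value is $\pm\frac13$ or $1$. If $z\neq z_0$, the two conditions define non-parallel lines in the variable $\pi$, so the value is $1$ for exactly two $\pi$. If $z=z_0$, it is $1$ for no $\pi$ or for all nine.

Summing over $z_0$, we see that in every resulting state $\mu_e^++\mu_e^-$ has dropped by $16/N$ or $25/N$, which is $1/N$ modulo $3\Zl$. For the other edges, the $\mu_{e'}^\pm$ change by multiples of $3/N$. So at most two applications give $\mu_e^\pm\in3\Zl$.

\smallskip\noindent\emph{Part 5: the last steps.}
Consider the whole array obtained from $S$. Adjoin one more coordinate, on which the states do not depend, and call the index space $Z$. Let $r_s(z)$ be $\frac14$ minus the measure of $\{F_z\in\Omega_s\}$, so that the free measure at $z$ is $\sum_sr_s(z)$. Put
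\[
T_e^\pm=\tfrac19\sum_z\mu_e^\pm(z)\in\Zl,\qquad T_s=\sum_zr_s(z).
\]
The average defect is zero. So for $e\in E_s$,
\[
\tfrac89\sum_z(\mu_e^++\mu_e^-)=\sum_z\Bigl(2-\int W_e^2\Bigr)=\sum_z\Bigl(2-2\int|F_e|^2\Bigr)=8T_s,
\]
that is, $T_e^++T_e^-=T_s$. For $\phi\in\{\pm1\}^{25}$ define
\[
T_{s,\phi}=2^{-25}\Bigl(T_s+\sum_{e=(c,c')\in E_s}\phi_c\phi_{c'}(T_e^+-T_e^-)\Bigr)\in\Zl .
\]
These numbers are positive, because every $\mu_e^\pm(z)$ is within $10^{-6}+O(\epsilon)$ of $1$. For $e=(c,c')\in E_s$, their sum over the $\phi$ with $\phi_c\phi_{c'}=\pm1$ is $T_e^\pm$.

We use twice the following consequence of the integrality theorem for flows. If a transportation problem has margins in $\Zl$, then each non-negative real solution can be approximated arbitrarily well by non-negative solutions in $\Zl$.

First, the free measure varies with $z$ by $O(\epsilon)$. So we can split the free set at each $z$ into parts labeled $(s,\phi)$, of measure $T_{s,\phi}/|Z|+O(\epsilon)$, such that the parts labeled $(s,\phi)$ have total measure $T_{s,\phi}$. Fix $e=(c,c')\in E_s$ and a sign $\pm$. The parts at $z$ with slope $s$ and $\phi_c\phi_{c'}=\pm1$ have total measure $\mu_e^\pm(z)/9+g(z)$, where $g(z)=O(\epsilon)$ and $\sum_zg(z)=0$.

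Second, cut $B_e^\pm$ into $(|Z|-1)/2$ equal parts, one for each direction in $Z$. For a line $\Pi$, let $X_\Pi$ be the part belonging to its direction. If $\Pi$ is in the direction of the last coordinate, add to $X_\Pi$ the unreserved part of $\{W_e=\mp\frac13\}$, which is the same at its three points. Then $|X_\Pi|\in3\Zl$ and $|X_\Pi|\ge1/|Z|$. For each $z$, the sets $X_\Pi$ with $z\in\Pi$ partition $\{W_e=\mp\frac13\}$. For small $\epsilon$, the numbers
\[
x(z,\Pi)=\frac{|X_\Pi|}9+\frac1{|Z|}\sum_{z'\in\Pi}\bigl(g(z)-g(z')\bigr)\qquad(z\in\Pi)
\]
are non-negative, and they satisfy
\[
\sum_{z\in\Pi}x(z,\Pi)=\frac{|X_\Pi|}3,\qquad \sum_{\Pi\ni z}x(z,\Pi)=\frac{\mu_e^\pm(z)}9+g(z).
\]
Replace them by a non-negative solution in $\Zl$, and cut everything into units.

Now each free unit at $z$ with label $(s,\phi)$ can be assigned, for each $e\in E_s$, a line $\Pi\ni z$ and three units of the set $X_\Pi$ of the correct sign, so that every unit of every $X_\Pi$ is used exactly once. Fill all the free units accordingly. Every entry $\pm\frac13$ becomes $1$ or $-1$, and all states are perfect.
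\end{proof}

\subsection{Rounding an array}

\begin{theorem}\label{thm:round}
Consider an array on $Z$, where $|Z|\ge27$, and a subset $T\subset Z$ with $|T|\ge\frac9{10}|Z|$. Suppose that the states on $T$ have entries of modulus at most $10^{-12}$ and that $\sum_{z\in T}D(z)=0$. Then some move makes all states over $T$ perfect and leaves the other states unchanged.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}, it suffices to make every defect over $T$ zero while changing the entries by at most $10^{-8}$.

Consider a tile in the single coordinate $e$, on a line $\Pi\ni z_0$, with three disjoint targets. Suppose that the states are constant on its source and targets, which have length $\ell$. On eight equal parts of the source, use the coefficients
\[
a\cdot(1,-1,1,-1,1,-1,\sqrt{-3},-\sqrt{-3}),\qquad a=2\cdot3^{-i}.
\]
These have mean $0$, their squares have mean $0$, and their squared moduli have mean $\frac32a^2$. So the tile changes $D_e$ by exactly $\ell a^2(3\delta_{z_0}-1_\Pi)$, whatever the value of the new coordinate. We call $\ell a^2$ its \emph{weight}.

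If $\Pi=\{z,z',z''\}\subset T$, then
$\delta_z-\delta_{z'}=\frac23(3\delta_z-1_\Pi)+\frac13(3\delta_{z''}-1_\Pi)$. Since the defects sum to zero, on $T$ we have
\[
-D_e=\frac1{|T|}\sum_{z,z'\in T}D_e(z')(\delta_z-\delta_{z'}).
\]
For $z,z'\in T$, at least $|Z|/2$ points $y$ are joined to both $z$ and $z'$ by lines contained in $T$. Average $\delta_z-\delta_{z'}=(\delta_z-\delta_y)+(\delta_y-\delta_{z'})$ over these $y$. This writes $-D_e$ as a non-negative rational combination of the functions $3\delta_{z_0}-1_\Pi$ with $\Pi\subset T$. A given point lies on each of the two lines for at most $3|Z|^2$ triples $(z,y,z')$. So the lines through any point have total weight at most $14\max|D_e|\le28\cdot10^{-24}$.

Let $a=2\cdot3^{-18}$. Each positive rational weight $w$ can be written as $\ell a^2+\ell'a'^2$, with $a'=3^{-i}a$, $0\le\ell,\ell'\in\Zl$ and $\ell+\ell'\le2w/a^2$. Indeed, take $i\geq0$ with $w/a'^2\in\Zl$, and take $\ell$ slightly below $w/a^2$. Summed over all edges, the sources and targets needed at any point then have measure less than $0.01$. So they can be chosen greedily to be pairwise disjoint at each point. Cut them into units on which the states are constant, and apply the tiles. The entries change by at most $\sqrt3a<10^{-8}$.
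\end{proof}

\section{Construction of proper systems with $f=m$}

We need one non-classical quantum Latin square, built from vertices of the Witting polytope.

\begin{lemma}\label{lem:switch}
There are finitely many states $(F^{(i)},W^{(i)})$ and vectors $\alpha_i\in\{0,\pm1\}^E$ with the following properties.
\begin{enumerate}
\item The states $(F^{(i)},W^{(i)})$ and $(F^{(i)}+2\alpha_i,W^{(i)}+2\alpha_i)$ are perfect, and they are constant on the units of length $1/32$.
\item The defects of the states $(F^{(i)},W^{(i)})$ sum to zero.
\item Every vector in $\Z[\frac12]^E$ is a non-negative $\Z[\frac12]$-combination of the $\alpha_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the array
\[
\begin{array}{ccccc}
(\beta,0,0,0)&(0,\omega,1,1)&(0,1,\omega,1)&(0,1,1,\omega)&*\\
(0,1,\omega,\omega)&*&(1,1,-\omega,0)&(1,-1,0,\omega)&(1,0,\omega,-\omega)\\
(0,\omega,1,\omega)&(1,\omega,-1,0)&*&(1,0,1,-\omega)&(1,-\omega,0,\omega)\\
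(0,\omega,\omega,1)&(1,-\omega,0,1)&(1,0,\omega,-1)&*&(1,\omega,-\omega,0)\\
*&(1,0,1,-1)&(1,-1,0,1)&(1,1,-1,0)&(0,1,1,1)
\end{array}
\]
with $\beta=\omega-1$. Divide each displayed vector by $\sqrt3$, and let each $*$ be plus or minus the fifth standard basis vector. The rows and columns are orthonormal. Let $F$ take the corresponding values in $\Omega$, with the $32$ choices of signs on the $32$ units.

Modulo $\sqrt{-3}$, the twenty displayed vectors lie in the self-orthogonal ternary code spanned by $(0,1,1,1)$ and $(1,1,-1,0)$. No two of them are proportional. So their inner products are $0$ or $\sqrt{-3}$ times a sixth root of unity. On the edges between two starred cells, $F$ has mean $0$. Hence $\re\int F_e\in\{0,\pm1\}$ for every $e$. If this number is $\pm1$, let $W_e$ be equal to it everywhere. Otherwise let $W_e=1$ on $[0,1)$ and $W_e=-1$ on $[1,2)$. This gives a perfect state.

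Let $\alpha$ be the indicator of the twelve edges joining the top left cell to the cells whose vector begins with $1$. On these edges $F=-1\pm\sqrt{-3}/3$ and $W=-1$. Replacing $\beta$ by $\omega+2$, which has the same modulus, adds $2\alpha$ to $F$. This proves property 1 for this state.

Now apply all permutations of the rows and of the columns, and all sign changes of the cells. The permutations are transitive on the $200$ pairs, and the coordinates of the defect of a perfect state sum to zero. This gives property 2. Finally, if $\alpha_e\ne0$, then averaging $\alpha$ over the $2^{24}$ sign changes that give it a prescribed sign at $e$ yields plus or minus the unit vector at $e$. This gives property 3.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\eta=\pm1$. There is an integer $t_0$ such that, for every sufficiently large odd multiple $t$ of $t_0$, there is a proper linked system of type II with $f=m=5$ and parameters \eqref{eq:par}, where $q=9^t$. It has $\theta=q$, and its partial complement has $\theta=-q$.
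\end{theorem}
\begin{proof}
We construct a function satisfying the hypotheses of Proposition~\ref{prop:fourier}.

Choose $\ba,\bb\in\{\pm1\}^E$, constant on each $E_s$, such that $(\ba,\bb)$ takes the four pairs of signs on the four slopes. For $u,v,p\in\{\pm1\}$ put
\[
F^0(u,v,p)=\tfrac12(\one+uv\,\ba\bb)+\tfrac p2(u\ba+v\bb),\qquad
W^0(u,v,p)=\tfrac12(\one+uv\,\ba\bb)+\tfrac p2(u\ba-v\bb).
\]
Then $F^0=\frac12(\one+pu\ba)(\one+pv\bb)$ is twice the indicator of one slope, so $F^0\in\Omega$. Also $W^0\in\{\pm1\}^E$. This is the device from \cite{T,C} mentioned in the introduction.

On $\F_3^j$, let $\delta$ be the indicator of $0$, and let $\sg(z)=\pm1$ be the first non-zero coordinate of $z$, with $\sg(0)=0$. Put $\gamma=3^{-j}$, where $j$ is a large constant. The function $\sg+\delta$ takes the values $\pm1$ and has mean $\gamma$.

\smallskip\noindent\emph{Part 1: an array independent of $q$.}
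Let $Z_1,\ldots,Z_4$ be copies of $\F_3^j$, and let $Z_0=Z_1\oplus Z_2$. The \emph{cross} is the set where $z_1=0$ or $z_2=0$. Let $p(y)=1$ on $[0,\frac12)\cup[1,\frac32)$ and $p(y)=-1$ elsewhere. At a point of $Z_0$ off the cross, put the state
\begin{equation}\label{eq:init}
\bigl(\gamma F^0(u,v,p(y)),\ \gamma W^0(u,v,p(y))\bigr),\qquad u=\sg z_1,\quad v=\sg z_2 .
\end{equation}
Its defect is $2\gamma^2uv\,\ba\bb$, so these defects sum to zero. The states on the cross are arbitrary and will never be changed.

Next we plant the states of Lemma~\ref{lem:switch}. Fix a point $z^\circ$ off the cross, with state $(F^\circ,W^\circ)$. For each $i$, there are vectors $a_{i,I,I'}\in(2R)^E$, indexed by the units $I\subset[0,1)$ and $I'\subset[0,2)$ of length $1/32$, such that
\[
F^{(i)}-F^\circ=\sum_{I'}a_{i,I,I'}\ \text{ on }I,\qquad W^{(i)}-W^\circ=2\re\sum_Ia_{i,I,I'}\ \text{ on }I'.
\]
They exist because both states satisfy $\int W=2\re\int F$, and because $2\re(-\omega x)=x$ for real $x$. They can be taken bounded by an absolute constant.

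Let $P$ be a large power of $9$, and choose distinct $x_i\in\F_P$. For each triple $g=(i,I,I')$, choose a non-zero $b_g$ in a fixed non-square multiple of $\F_{\sqrt P}$, with $b_g\ne\pm b_{g'}$ for $g\ne g'$. For $(x,x')\in\F_P^2$ put
\[
\varphi_g(x,x')=\frac1P\sum_{\xi\in\F_P}\chi\bigl(\xi(x-x_i)+(\xi^2+b_g)x'\bigr).
\]
All the frequencies $(\xi,\xi^2+b_g)$ are distinct. No two of them, equal or not, are opposite, since that would give $\xi^2=b_g+b_{g'}$, a non-square. So adding the terms of $a_g\varphi_g$ as waves with source $I$ and target $I'$, for all $g$, is a move at $z^\circ$.

We have $\varphi_g(x,0)=\delta_{x_i}(x)$, and $|\varphi_g(x,x')|=P^{-1/2}$ for $x'\ne0$. So in the new array on $Z=Z_0\oplus\F_P^2$, the state at $z^{(i)}=(z^\circ,x_i,0)$ is $(F^{(i)},W^{(i)})$. Let $T\subset Z$ consist of the other points off the cross. The entries on $T$ are $O(\gamma+P^{-1/2})$, and the defects on $T$ sum to zero by Lemma~\ref{lem:switch}.

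By the same lemma, choose $0\le w_i\in\Z[\frac12]$ with $\sum_iw_i\alpha_i=\frac14(1-2\eta)\one$. Let $\Delta$ be a power of $2$ with all $\Delta w_i\in\Z$. Choose a large power $Q$ of $9$ with $Q\equiv1\pmod\Delta$ and $Q\ge|Z|\max w_i$. Put
\[
w_0=\tfrac14\bigl(1-(1-\gamma)^3+(1-2\eta)/Q\bigr).
\]
Since $1-2\eta\equiv-1\pmod4$, we have $w_0\in\Z[\frac13]$. Choose $T'\subset T$ with $|T'|=|Z|/3$, and subtract the constant $6w_0\one$ from both $F_z$ and $W_z$ for $z\in T'$. The results are states, and their defects are unchanged because $\int W=2\re\int F$.

If $j$, $P$ and $Q$ are large, then Theorem~\ref{thm:round} applies. We obtain an array on a larger space $\widetilde Z$ that is perfect at every point off the cross. It differs from \eqref{eq:init} by the constants just subtracted and by a sum of waves, which we write as $(F'_z(y),W'_z(y))$. These waves form a single move from $Z_0$, and their sum vanishes on the cross.

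\smallskip\noindent\emph{Part 2: the field.}
Choose $t_0$ such that $M=9^{t_0}-1=4h$ is divisible by $\Delta$, and such that all the sources, targets and step functions above are compatible with units of length $1/(2h)$. Let $t$ be a large odd multiple of $t_0$, and put $q=9^t$ and $r=\sqrt q$. Then $(q-1)/M$ is odd, so $\ind(-1)\equiv2h\pmod M$. The non-zero elements of $\F_r$ are squares in $\F_q$, and those of $\kappa\F_r$ are non-squares.

Number the units of $[0,2)$ by $0,\ldots,4h-1$. Define a bijection $\iota$ onto $\Z_M$ by
\[
\iota(l)=2l,\quad\iota(l+h)=2l+1\quad(0\le l<h),\qquad\iota(l+2h)=\iota(l)+2h\quad(0\le l<2h).
\]
For $Y\ne0$, let $y(Y)$ be the left endpoint of the unit $l$ with $\iota(l)\equiv\ind Y$. Then $p(y(Y))=\psi(Y)$, and $y(Y)$ and $y(-Y)$ lie in partner units. If a wave carries the unit $l$ of its source to the unit $l'$ of its target, then $\iota(l)-\iota(l')$ does not depend on $l$. Call it the \emph{shift} of the wave. The shifts of waves with opposite frequencies differ by $2h$.

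We embed the dual of $\widetilde Z\oplus Z_3\oplus Z_4$ linearly in $\F_q$. First embed $Z_1^*$ in $\F_r$ and $Z_2^*$ in $\kappa\F_r$. Then extend the embedding one dimension at a time by Lemma~\ref{lem:weil}. In this way the indices modulo $M$ of the vectors outside $Z_0^*$ can be prescribed arbitrarily, provided that those of $\xi$ and $-\xi$ differ by $2h$. We require the following.
\begin{enumerate}
\item The index of the frequency of each wave is its shift.
\item The elements of $(Z_0^*\oplus Z_3^*)\setminus Z_0^*$ are squares.
\item The elements of $(Z_0^*\oplus Z_4^*)\setminus Z_0^*$ are non-squares.
\end{enumerate}
Dually, we get a linear surjection $x\mapsto(z,z_3,z_4)$ from $\F_q$ onto $\widetilde Z\oplus Z_3\oplus Z_4$, with $\omega^{\xi(z,z_3,z_4)}=\chi(\xi x)$. From now on $z$ and $z_1,\ldots,z_4$ are regarded as functions of $x$.

\smallskip\noindent\emph{Part 3: the function $F$.}
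The coordinate $z_1$ is a function of $\Tr_{q/r}(x)$, and it vanishes for an odd number of values of this trace. So there is a function $u_0$ of $\Tr_{q/r}(x)$ that is $\pm1$ where $z_1=0$, is $0$ elsewhere, and has mean $1/\Gamma=\pm1/r$. Define $v_0$ in the same way from $\Tr_{q/r}(\kappa x)$ and $z_2$. Put
\begin{align*}
U&=u_0+\sg(z_1)\bigl(\gamma+\delta(z_2)(\sg(z_3)+\delta(z_3)-\gamma)\bigr),\\
V&=v_0+\sg(z_2)\bigl(\gamma+\delta(z_1)(\sg(z_4)+\delta(z_4)-\gamma)\bigr).
\end{align*}
On the cross $U,V\in\{\pm1\}$. Off the cross $U=\gamma\sg z_1$ and $V=\gamma\sg z_2$. Both functions have mean $1/\Gamma$. The non-zero frequencies of $U$ are squares, and those of $V$ are non-squares.

The mean of $|U|$ is $1-(1-\gamma)^3$, and we claim that $\sum_xUV/|U|=1$. The points off the cross contribute $0$. The points with $z_1=0\ne z_2$ contribute $\sum_xu_0\cdot\sg(z_2)(\sg(z_4)+\delta(z_4))$. This is $0$, since the second factor has only non-square frequencies. The case $z_2=0\neq z_1$ is similar. The remaining points contribute $\sum_xu_0v_0=q/\Gamma^2=1$.

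The number $w_i(q/Q-1)$ is an integer between $0$ and $q/|Z|$. Choose a set $N_i$ of this many elements $x\in\F_q$ lying over $z^{(i)}$, and define
\[
H(x)=\tfrac12\Bigl(|U|\one+\frac{UV}{|U|}\ba\bb\Bigr)-6w_01_{T'}(x)\one+2\sum_i1_{N_i}(x)\alpha_i ,
\]
where $1_{T'}$ is the indicator of the elements lying over $T'$. Put $\mathbf c=\frac12(\one-\ba\bb)$. By the choice of $w_0$ and the $w_i$, the mean $\overline H$ of $H$ satisfies
\begin{equation}\label{eq:H}
q\overline H=\Bigl(\tfrac q2\bigl(1-(1-\gamma)^3\bigr)-2qw_0+(\tfrac12-\eta)\bigl(\tfrac qQ-1\bigr)\Bigr)\one+\tfrac12\ba\bb=\eta\one-\mathbf c .
\end{equation}

Extend $F'$ to $[0,2)$ by $F'_z(y+1)=\overline{F'_z(y)}$. Define $F(0,0)=\eta\one$ and, for $X,Y\ne0$ and $x\in\F_q$,
\begin{align*}
F(X,0)&=F^0(1,-1,\psi(X))=\mathbf c+\tfrac12\psi(X)(\ba-\bb),\\
F(xY,Y)&=H(x)+\tfrac12\psi(Y)(U\ba+V\bb)+F'_z(y(Y)).
\end{align*}
On the cross, the last expression is $F^0(U,V,\psi(Y))$. Off the cross, it is a value of one of the perfect states of Part 1, or its conjugate, with $2\alpha_i$ added when $x\in N_i$. By Lemma~\ref{lem:switch}, all these values lie in $\Omega$.

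\smallskip\noindent\emph{Part 4: the Fourier transform.}
Write $F(xY,Y)=\sum_{\xi\in\F_q}C_\xi(Y)\chi(\xi x)$ for $Y\neq0$. Splitting the sum defining $\widehat F$ according to whether $Y'=0$, we obtain
\begin{align}
\widehat F(xY,Y)&=\sum_{\xi\ne0}C_\xi(\xi/Y)\chi(\xi x)+\frac{\eta\one-\mathbf c}q+\frac{\psi(Y)}{2\Gamma}(\ba-\bb)\qquad(Y\ne0),\label{eq:F1}\\
\widehat F(X,0)&=\sum_{Y\ne0}C_0(Y)\chi(XY)+\frac{\eta\one-\mathbf c}q+\mathbf c.\label{eq:F2}
\end{align}
The term $H$ contributes $H-\overline H$ to the sum in \eqref{eq:F1}. The terms $\psi(Y)U$ and $\psi(Y)V$ contribute $\psi(Y)(U-1/\Gamma)$ and $-\psi(Y)(V-1/\Gamma)$, by the quadratic character of their frequencies.

Consider a wave with frequency $\xi$ and coefficient $a$. It occurs in $C_\xi(Y')$ when $y(Y')$ lies in its source, and its conjugate occurs in $C_{-\xi}(-Y')$. So it contributes $2\re(a\chi(\xi x))$ exactly when $y(\xi/Y)$ lies in its source. As $\ind\xi$ is the shift, this happens exactly when $y(1/Y)$ is the corresponding point of its target. Using \eqref{eq:H}, we get
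\[
\widehat F(xY,Y)=H(x)+\tfrac12\psi(Y)(U\ba-V\bb)+W'_z(y(1/Y)).
\]
On the cross this is $W^0(U,V,\psi(Y))$. Off the cross it is a value of one of the perfect states, with $2\alpha_i$ added when $x\in N_i$. So it lies in $\{\pm1\}^E$.

Finally, $C_0(Y)=\overline H+\psi(Y)(\ba+\bb)/(2\Gamma)$. Hence \eqref{eq:H} and \eqref{eq:F2} give $\widehat F(0,0)=\eta\one$ and
\[
\widehat F(X,0)=\mathbf c+\tfrac12\psi(X)(\ba+\bb)=W^0(1,-1,\psi(X))\qquad(X\ne0).
\]
Thus $\widehat F$ takes values in $\{\pm1\}^E$, and Proposition~\ref{prop:fourier} completes the proof.
\end{proof}

The values of $q$ given by this proof are very large. The pair $F^0,W^0$ relies on there being exactly four slopes, and we have found no substitute for larger $m$. This leaves the following question.

\begin{problem}
Are there proper linked systems of type II with $f=m$ for infinitely many $m$?
\end{problem}

\begin{thebibliography}{99}
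\bibitem{CS} P. J. Cameron and J. J. Seidel, Quadratic forms over $GF(2)$, \emph{Indag. Math.} 35 (1973), 1--8.
\bibitem{C} Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997), 234--256.
\bibitem{CES} S. Chowla, P. Erd\H{o}s and E. G. Straus, On the maximal number of pairwise orthogonal Latin squares of a given order, \emph{Canad. J. Math.} 12 (1960), 204--208.
\bibitem{E} G. L. Ebert, Partitioning projective geometries into caps, \emph{Canad. J. Math.} 37 (1985), 1163--1175.
\bibitem{JLS} J. Jedwab, S. Li and S. Simon, Linking systems of difference sets, arXiv:1708.04405.
\bibitem{KSS} H. Kharaghani, S. Sasani and S. Suda, Mutually unbiased Bush-type Hadamard matrices and association schemes, \emph{Electron. J. Combin.} 22(3) (2015), P3.10.
\bibitem{KS} H. Kharaghani and S. Suda, Linked systems of symmetric group divisible designs of type II, arXiv:1710.07888.
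\bibitem{Ko} B. G. Kodalen, Linked systems of symmetric designs, \emph{Algebr. Comb.} 2 (2019), 119--147.
\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, Equiangular lines, \emph{J. Algebra} 24 (1973), 494--512.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{MMW} W. J. Martin, M. Muzychuk and J. Williford, Imprimitive cometric association schemes: constructions and analysis, \emph{J. Algebraic Combin.} 25 (2007), 399--415.
\bibitem{MX} K. Momihara and Q. Xiang, Generalized constructions of Menon--Hadamard difference sets, arXiv:1905.08470.
\bibitem{MV} B. Musto and J. Vicary, Quantum Latin squares and unitary error bases, \emph{Quantum Inf. Comput.} 16 (2016), 1318--1332.
\bibitem{MR} M. Muzychuk and G. Ryabov, Constructing linked systems of relative difference sets via Schur rings, arXiv:2312.07989.
\bibitem{R} G. Ryabov, On uniform Higmanian association schemes, arXiv:2605.07679.
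\bibitem{T} R. J. Turyn, A special class of Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 36 (1984), 111--115.
\bibitem{WX} R. M. Wilson and Q. Xiang, Constructions of Hadamard difference sets, \emph{J. Combin. Theory Ser. A} 77 (1997), 148--160.
\end{thebibliography}

\end{document}
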